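\documentclass[12pt,leqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\SL{\mathrm{SL}_2}
\newcommand\PSL{\mathrm{PSL}_2}
\newcommand\PGL{\mathrm{PGL}_2}
\newcommand\Rpar{R_{\mathrm{par}}}
\DeclareMathOperator\trace{trace}
\DeclareMathOperator\Hom{Hom}

\begin{document}

\title{Finitistic orders in Kleinian groups via a generic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shalen proved that if $\Gamma$ is a finitely generated, torsion-free Kleinian group and $m>2$, then each element of $\Gamma$ outside finitely many conjugacy classes has order exactly $m$ in some finite quotient. We give a short proof. A single application of the unit equation, at a generic point of the representation variety, handles the loxodromic and the parabolic elements together.
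\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the following notion from \cite{shalen}.

\begin{definition}
An element $\gamma$ of a group $\Gamma$ has the positive integer $m$ as a \emph{finitistic order} if its image in some finite quotient of $\Gamma$ has order exactly $m$. Otherwise we call $\gamma$ \emph{$m$-exceptional}.
\end{definition}

\begin{para}
A finitely generated linear group can have many exceptional elements. In $\SL(\ZZ[1/3])$, each matrix $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ is conjugate to its ninth power and is therefore $3$-exceptional. These matrices fall into infinitely many conjugacy classes.
\end{para}

Shalen showed that torsion-free \emph{Kleinian groups}, that is, torsion-free discrete subgroups of $\PSL(\CC)$, behave better, whatever their covolume.

\begin{theorem}[Shalen \cite{shalen}]\label{main}
For every integer $m>2$, a finitely generated, torsion-free Kleinian group has only finitely many conjugacy classes of $m$-exceptional elements.
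\end{theorem}

The proof in \cite{shalen}, which is the only earlier one known to us, has two halves. For loxodromic elements, the group is moved into $\PSL$ of a number field, where the $S$-unit equation shows that the exceptional elements have finitely many traces. This gives no control of the parabolic elements, whose traces are all $\pm2$. For them Shalen develops an idea of Allman and Hamilton \cite{AH}. He glues auxiliary manifolds to the boundary to reach finite volume, performs orbifold Dehn fillings, and applies residual finiteness.

Our observation is that the second half becomes unnecessary if one gives up the number field. The unit equation argument works for any representation in $\SL$ over a field of characteristic zero (Proposition \ref{traces}). We apply it to a generic deformation of a geometrically finite structure. There the cusp groups are no longer parabolic, and each trace belongs to only finitely many conjugacy classes (Proposition \ref{generic}). The theorem follows at once.

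This removes the gluing construction, the Dehn filling theorem and the approximation by algebraic representations. The characteristic submanifold theory used in \cite{shalen} is not needed either. Like Shalen, we rely on the core theorem, Thurston's hyperbolization theorem for Haken manifolds, and the stability and rigidity theorems of Marden and Garland. The inputs we add are Lang's form of the unit theorem, in place of the Siegel--Mahler form, and two classical dimension counts, due to Thurston and to Bers.

The individual steps have clear precedents. The proof of Proposition \ref{traces} is Shalen's argument for \cite[Proposition 2.7]{shalen}, carried out over a finitely generated ring. The material of Section \ref{GF} is standard; compare \cite[Section 4]{shalen}. Lemma \ref{moves} uses the comparison of dimensions that underlies Thurston's treatment of Dehn surgery; for one-cusped manifolds of finite volume see \cite[Proposition 1.1.1]{CGLS}. The tautological representation comes from Culler and Shalen \cite{CS}. The closest precedent for Proposition \ref{generic} is a lemma of Masters \cite[Lemma 2.1]{masters}, which bounds the number of parabolic conjugacy classes having the same trace in all representations. We prove the version we need directly.

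Section \ref{rings} contains the arithmetic and Sections \ref{GF} and \ref{cusps} the geometry. They are combined in Section \ref{end}.

\section{Rings, traces, and finitistic orders}\label{rings}

\begin{para}\label{ringfacts}
Let $A$ be an integral domain of characteristic zero which is finitely generated as a ring. By the Nullstellensatz, the quotient of $A$ by any maximal ideal is a finite field. By Lang's unit theorem \cite{lang}, the equation $u+v=1$ has only finitely many solutions in units $u,v$ of $A$.
\end{para}

\begin{proposition}\label{traces}
Let $\Gamma$ be a finitely generated group, $F$ a field of characteristic zero, and $\rho:\Gamma\to\SL(F)$ a homomorphism. If $m>2$, then $\trace\rho(\gamma)$ takes only finitely many values as $\gamma$ ranges over the $m$-exceptional elements of $\Gamma$.
\end{proposition}

\begin{proof}
Enlarge $F$ so that it contains a root of unity $\omega$ of order $2m$, and put $\tau=\omega+\omega^{-1}$. Since $m>2$, we have $\tau\ne0$. Let $A\subset F$ be the ring generated by $\omega$, $1/(2m)$, $1/\tau$ and the matrix entries of a finite generating set of $\rho(\Gamma)$. Then $\rho(\Gamma)\le\SL(A)$.

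Let $\gamma$ be $m$-exceptional, and put $t=\trace\rho(\gamma)$. We claim that $\tau+t$ and $\tau-t$ are units of $A$. If not, then $t\equiv\epsilon\tau$ modulo some maximal ideal $\mathfrak m$, with $\epsilon=\pm1$. In the finite field $k=A/\mathfrak m$ we have $2m\neq0$, so the polynomial
\[X^{2m}-1=\prod_{j=0}^{2m-1}(X-\omega^j)\]
has no repeated root in $k$. Hence the image $\alpha\in k$ of $\omega$ still has order $2m$. The reduction of $\rho(\gamma)$ has eigenvalues $\epsilon\alpha$ and $\epsilon\alpha^{-1}$, whose ratio $\alpha^2$ has order $m$. It is therefore diagonalizable, and has order $m$ in the finite group $\PGL(k)$. This contradicts the choice of $\gamma$, and proves the claim.

Thus $u=(\tau+t)/(2\tau)$ and $v=(\tau-t)/(2\tau)$ are units of $A$ with $u+v=1$. By \ref{ringfacts} there are finitely many possibilities for $u$, and hence for $t=(2u-1)\tau$.
\end{proof}

\section{Geometrically finite Kleinian groups}\label{GF}

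\begin{para}\label{structure}
A torsion-free Kleinian group is either abelian or non-elementary. Suppose that $\Gamma$ is torsion-free, non-elementary and geometrically finite, and has \emph{no rank-$1$ cusps}, meaning that its maximal parabolic subgroups all have rank $2$. We recall the standard description of $M=\HH^3/\Gamma$ (see \cite[Chapter 3]{MT}).

Removing disjoint open cusp neighborhoods from the convex core of $M$ leaves a compact set. The manifold $M$ is the interior of a compact orientable manifold $K$. The boundary of $K$ consists of $s\ge0$ tori, together with closed surfaces of genera $g_j\ge2$. The latter make up $\Omega/\Gamma$, where $\Omega$ is the (possibly empty) domain of discontinuity. The fundamental groups $P_1,\dots,P_s$ of the tori represent the conjugacy classes of maximal parabolic subgroups of $\Gamma$.
\end{para}

\begin{para}\label{topology}
Two theorems allow us to reduce to this situation.

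The \emph{core theorem} of Scott, in McCullough's relative form \cite{mcc}, applies to an orientable, irreducible $3$-manifold $N$ with compact boundary and infinite, finitely generated fundamental group. It gives a compact, irreducible submanifold $N_0\supset\partial N$ whose inclusion in $N$ is a homotopy equivalence. (As usual, the core is made irreducible by adding the balls bounded by its boundary spheres.)

We use Thurston's \emph{hyperbolization theorem} \cite[Theorem B$'$]{morgan} in the following case. Let $N_0$ be a compact, orientable, irreducible $3$-manifold with non-empty boundary whose fundamental group is not virtually abelian. Let $T$ be a possibly empty union of $\pi_1$-injective torus components of $\partial N_0$. Suppose that $(N_0,T)$ is \emph{pared}, that is:
\begin{enumerate}[(a)]
\item each non-cyclic abelian subgroup of $\pi_1(N_0)$ is conjugate into the fundamental group of a component of $T$;
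\item each $\pi_1$-injective map $(S^1\times[0,1],S^1\times\{0,1\})\to(N_0,T)$ is homotopic, as a map of pairs, into $T$.
\end{enumerate}
Then $\pi_1(N_0)$ is isomorphic to a geometrically finite Kleinian group whose maximal parabolic subgroups are the conjugates of the fundamental groups of the components of $T$.
\end{para}

\begin{lemma}\label{model}
Every non-abelian, finitely generated, torsion-free Kleinian group $\Gamma$ is isomorphic to a geometrically finite Kleinian group with no rank-$1$ cusps.
\end{lemma}

\begin{proof}
We may assume that $M=\HH^3/\Gamma$ is not closed. It has finitely many cusps \cite{sullivan}. Remove open horoball neighborhoods, with disjoint closures, of those of rank $2$. What remains is an irreducible deformation retract $N$ of $M$, whose boundary $T$ is a finite union of $\pi_1$-injective tori. Let $N_0\supset T$ be a core of $N$ as in \ref{topology}. It suffices to check that $(N_0,T)$ is pared.

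Condition (a) holds because a non-cyclic abelian subgroup of $\Gamma$ is parabolic of rank $2$. For (b), let $f$ be such a map of an annulus, and let $\gamma\neq1$ generate the image of its fundamental group. The preimage $\widetilde N_0\subset\HH^3$ of $N_0$ is contractible, and $f$ lifts to $\widetilde N_0/\langle\gamma\rangle$. Each boundary circle of the lift lies in the quotient of a $\gamma$-invariant horosphere over $T$. There is only one such horosphere $H$: the element $\gamma$ is then parabolic and has a single fixed point, while disjoint horoballs have distinct centers. The inclusion $H/\langle\gamma\rangle\to\widetilde N_0/\langle\gamma\rangle$ is a homotopy equivalence, so the lift can be deformed rel boundary into $H/\langle\gamma\rangle$. Projecting to $N_0$ gives (b).
\end{proof}

\begin{lemma}\label{lengths}
A group $\Gamma$ as in \ref{structure} has only finitely many conjugacy classes of loxodromic elements with a given translation length $\ell$.
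\end{lemma}

\begin{proof}
A closed geodesic lies in the convex core and is not contained in a cusp neighborhood, so it meets the compact set of \ref{structure}. Fix $x\in\HH^3$. There is then a constant $D$ such that every loxodromic element has a conjugate whose axis passes within distance $D$ of $x$. If the translation length is $\ell$, this conjugate moves $x$ by at most $\ell+2D$. By discreteness, only finitely many elements of $\Gamma$ do so.
\end{proof}

\section{Deforming the cusps}\label{cusps}

Throughout this section $\Gamma$, $K$ and $P_1,\dots,P_s$ are as in \ref{structure}.

\begin{para}\label{dimensions}
Let $R$ be the affine algebraic set $\Hom(\Gamma,\SL(\CC))$. The inclusion of $\Gamma$ in $\PSL(\CC)$ lifts to a representation $\rho_0\in R$ \cite[Proposition 3.1.1]{CS}, which is irreducible since $\Gamma$ is non-elementary. Fix an irreducible component $V$ of $R$ containing $\rho_0$. For $\gamma\in\Gamma$, define a regular function on $V$ by $I_\gamma(\rho)=\trace\rho(\gamma)$. Let $\Rpar\subset R$ be the algebraic set of representations that give trace $\pm2$ to every parabolic element of $\Gamma$. Put
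\[d=\sum_j(3g_j-3)=-\tfrac32\chi(\partial K)=-3\chi(K).\]
We quote two counts of complex dimension. Both are usually stated modulo conjugation, which accounts for the summand $3$ below.

The first is Thurston's inequality \cite[Proposition 3.2.1]{CS}. It applies to any compact orientable $3$-manifold $K$ with $s$ boundary tori, and to any component of its representation variety containing an irreducible representation that maps no boundary torus group into $\{\pm I\}$. It says that the characters of that component form a variety of dimension at least $s-3\chi(K)$. The representation $\rho_0$ meets these conditions, so
\begin{equation}\label{lower}
\dim V\ge d+s+3.
\end{equation}

The second describes the deformations that keep the cusps. By Marden's stability theorem \cite[\S\S9--10]{marden}, every point of $\Rpar$ close to $\rho_0$ is a lift of a quasiconformal deformation of the geometrically finite group $\Gamma$. By Bers's parametrization (\cite{bers}; see also \cite[Chapter 7]{CM}), the conjugacy classes of these deformations form a complex manifold of the same dimension as the Teichm\"uller space of $\Omega/\Gamma$, namely $d$. Thus the local dimension of $\Rpar$ at $\rho_0$ is
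\begin{equation}\label{upper}
\dim_{\rho_0}\Rpar=d+3.
\end{equation}
When $\Omega=\emptyset$, the group $\Gamma$ is a lattice, $d=0$, and \eqref{upper} is the local rigidity theorem of Weil and Garland \cite{garland}.
\end{para}

\begin{lemma}\label{moves}
If $\gamma\in\Gamma$ is parabolic, then $I_\gamma$ is not constant on $V$.
\end{lemma}

\begin{proof}
After conjugating and re-indexing, we may assume that $\gamma\in P_1$. Put $\gamma_1=\gamma$, and choose non-trivial elements $\gamma_i\in P_i$ for $2\le i\le s$. Let $Z\subset V$ be defined by the $s-1$ equations
\[I_{\gamma_i}(\rho)=I_{\gamma_i}(\rho_0),\qquad 2\le i\le s.\]
Then $\rho_0\in Z$, and $\dim_{\rho_0}Z\ge\dim V-(s-1)\ge d+4$ by \eqref{lower}.

Suppose that $I_{\gamma_1}$ is constant on $V$. For $\rho\in Z$ close to $\rho_0$, each of $\rho(\gamma_1),\dots,\rho(\gamma_s)$ then has trace $\pm2$ and differs from $\pm I$. Any element of $\SL(\CC)$ commuting with such a matrix has trace $\pm2$. Every parabolic element of $\Gamma$ is conjugate into one of the abelian groups $P_i$, so $\rho\in\Rpar$. Hence $\dim_{\rho_0}\Rpar\ge d+4$, contradicting \eqref{upper}.
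\end{proof}

\begin{proposition}\label{generic}
There are a field $F$ of characteristic zero and a homomorphism $\sigma:\Gamma\to\SL(F)$ such that $\trace\sigma$ takes each value on only finitely many conjugacy classes of $\Gamma$.
\end{proposition}

\begin{proof}
Let $F$ be an algebraic closure of the function field $\CC(V)$. Let $\sigma$ be the \emph{tautological representation}: the entries of $\sigma(\gamma)$ are the entries of $\rho(\gamma)$, regarded as functions of $\rho\in V$. Then $\trace\sigma(\gamma)=I_\gamma$. Every non-trivial element of $\Gamma$ is loxodromic or parabolic, and we count the two kinds in turn.

If $\gamma$ is loxodromic, the function $I_\gamma$ determines the number $I_\gamma(\rho_0)=\trace\rho_0(\gamma)$, and hence the translation length of $\gamma$. By Lemma \ref{lengths}, only finitely many loxodromic classes share a value of $\trace\sigma$.

For each $i$, the commuting matrices of $\sigma(P_i)$ have a common eigenvector in $F^2$. Its eigenvalue is a homomorphism $e:P_i\to F^\times$ with $I_\gamma=e(\gamma)+e(\gamma)^{-1}$. If $e(\gamma)=1$ then $I_\gamma$ is the constant $2$, so $e$ is injective by Lemma \ref{moves}. If $\gamma,\delta\in P_i$ and $I_\gamma=I_\delta$, then $e(\delta)=e(\gamma)^{\pm1}$, and so $\delta=\gamma^{\pm1}$. Hence at most $2s$ parabolic classes share a value of $\trace\sigma$.
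\end{proof}

\section{Proof of the main theorem}\label{end}

Let $\Gamma$ be a finitely generated, torsion-free Kleinian group, and let $m>2$. Then $\Gamma$ has a representation $\sigma$ in $\SL$, over a field of characteristic zero, whose trace takes each value on only finitely many conjugacy classes. If $\Gamma$ is non-abelian, this follows from Lemma \ref{model} and Proposition \ref{generic}. If $\Gamma$ is abelian, embed it in $\QQ^\times$ by a homomorphism $e$ sending a basis to distinct primes, and take $\sigma=\operatorname{diag}(e,e^{-1})$; its trace is at most two-to-one.

By Proposition \ref{traces}, $\trace\sigma$ takes finitely many values on the $m$-exceptional elements. These elements therefore form finitely many conjugacy classes, which proves Theorem \ref{main}. \qed

\end{document}
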